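# Dirac Fermions with a Random Mass in Two Dimensions: Exact Results for a Single Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single cone of two-dimensional lattice Dirac fermions with a random mass is studied in its network representation. The Cauchy integration that solves the model with species multiplication is not available here. It is shown that the single cone nevertheless has an exact solution for a Lorentzian mass of unit width. The average density of states is the cosine series of the return probabilities of a classical reinforced random walk. At the Dirac point the same mapping gives the full distribution of the local density of states and the average two-particle Green's function. In contrast to the Lloyd-type result, the average density of states has a singular maximum at the Dirac point. The mapping holds for every network with independent Haar orthogonal nodes, in any dimension.

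## I. Introduction

The fermions of the two-dimensional Ising model, and the quasiparticles of a chiral superconductor at its topological transition, are described by one Dirac cone with a mass $m$. For $m=0$ the density of states (DOS) vanishes linearly at $E=0$. What replaces this pseudo-gap when $m$ is random is a long-standing question.

Ziegler [1] gave an exact answer for the naive lattice discretization with a Lorentzian mass of width $\tau$. The average DOS is that of the pure system at energy $E+i\tau$, as in the Lloyd model [2], so it is positive and analytic. The method was later applied to d-wave superconductors [3]. It relies on a conserved staggered operator, in whose eigenspaces the disorder is an ordinary scalar potential (see also [4]). This operator connects different cones. The case of one cone was left open in Sect. IV of [1], and the enlarged Hamiltonian solved there still has two.

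A single cone with a random mass belongs to symmetry class D. For strong disorder the nonlinear sigma model predicts a thermal metal with $\rho(E)\sim\log(1/|E|)$ [5,6]. Simulations of network models support this [7,8], but no exact expression for the DOS seems to be known. The closest exact result concerns class C. There Gruzberg, Ludwig and Read [9], and Beamond, Cardy and Chalker [10], expressed the average DOS through classical loops, using special properties of $SU(2)$. The aim of this article is an exact solution in class D.

The standard discretization of one cone is the Chalker–Coddington network [11,12]. Its nodes are the points $x\in\mathbb Z^2$. Horizontal links point from even to odd nodes, and vertical links from odd to even nodes. Order the links at a node as (right, left) and (up, down), according to their direction. The two incoming amplitudes are mapped to the two outgoing ones by

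$$
S_x=e^{i\theta_x\sigma_2},\qquad \theta_x=(-1)^{x_1+x_2}\frac{\pi}{4}+2\arctan m_x . \tag{1}
$$

Together these matrices form a real orthogonal operator $U$ on the links, with eigenvalues $e^{-iE}$. For a constant mass and $\mu=2\arctan m$, two steps give

$$
U^2(k)=e^{-ik_2\sigma_3}e^{i\mu\sigma_2}e^{-ik_1\sigma_1}e^{i\mu\sigma_2}\approx e^{-i(k_1\sigma_1+k_2\sigma_3-4m\sigma_2)} . \tag{2}
$$

For $m=0$ the dispersion is $\cos2E=\cos k_1\cos k_2$. Since $k=0$ and $k=(\pi,\pi)$ are equivalent on the checkerboard lattice, there is exactly one cone at $E=0$.

The masses are taken to be independent, with the Lorentzian density $1/\pi(1+m^2)$. The Green's function and the local DOS on a link $a$, with broadening $\eta>0$, are

$$
G(z)=(1-zU)^{-1},\qquad \nu_a(E,\eta)=\frac1{2\pi}\,\mathrm{Re}\,\big[2G_{aa}(e^{iE-\eta})-1\big]. \tag{3}
$$

The eigenvalues of $S_x$ contain both $(1+im_x)/(1-im_x)$ and its inverse, so there are poles on both half-planes of $m_x$. The Lloyd rule would replace $S_x$ by $\langle S_x\rangle=0$ and give the constant DOS $1/2\pi$. The correct result, derived below, is

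$$
\rho_\eta(E)\equiv\langle\nu_a(E,\eta)\rangle=\frac1{2\pi}\sum_{n\ge0}R_n\,e^{-2n\eta}\cos 2nE . \tag{4}
$$

Here $R_n$ is the probability that the following classical walk is at its starting node after $n$ steps. The walk leaves a node through the link $e$ with probability proportional to $\tfrac12+n_e$, where $n_e$ counts its earlier passages through $e$.

Sect. II derives (4) and the distribution of the Green's function. Sect. III analyzes the Dirac point, and Sect. IV discusses species multiplication. The solution is restricted to the Lorentzian of unit width. It proves that the DOS is singular at $E=0$, but not that the singularity is the predicted logarithm.

## II. Random Dirac Mass

It is convenient to consider a general network. This is a directed graph in which each node $x$ has a finite number $N_x$ of incoming links and equally many outgoing links. External links, which lack a tail or a head, are allowed. The matrices $S_x$ are independent and Haar distributed on $O(N_x)$. One sets $U_{ee'}=(S_x)_{ee'}$ if $e'$ enters $x$ and $e$ leaves $x$, and $U_{ee'}=0$ otherwise. Thus $\|U\|\le1$.

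The model (1) is gauge equivalent to such a network. Its angles $\theta_x$ are uniform, so its nodes are Haar distributed on $SO(2)$. Start instead from Haar $O(2)$ nodes, and put $s_e=1$ on the vertical links. Along each horizontal line choose signs $s_e=\pm1$ recursively, so that the product of the two signs at $x$ is $\det S_x$. The transformation $U_{ee'}\to s_eU_{ee'}s_{e'}$ then produces independent Haar $SO(2)$ nodes. It changes neither $G_{aa}$ nor $G_{ea}^2$.

The classical model is defined on the same graph. At each node let $u^x=(u_e)$ be an independent, uniformly distributed unit vector in $\mathbb R^{N_x}$, indexed by the outgoing links. The numbers $\omega_e=u_e^2$ are transition probabilities, with the Dirichlet distribution of parameters $(\tfrac12,\dots,\tfrac12)$. Put $P_{ee'}=\omega_e$ if $e'$ enters the node that $e$ leaves, and $P_{ee'}=0$ otherwise. The classical Green's function is

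$$
g(w)=(1-wP)^{-1}=\sum_{n\ge0} w^nP^n . \tag{5}
$$

*A nonlinear equation with the same statistics.* Let the network be finite and $0\le r<1$. For a real vector $\psi$ on the links, let $|\psi|_x$ be the Euclidean norm of its components entering $x$. Define $\mathcal N(\psi)_e=u_e|\psi|_x$ if $e$ leaves $x$, and $\mathcal N(\psi)_e=0$ if $e$ has no tail. The central step is that, for every real source $\xi$, the solutions of

$$
\psi=\xi+rU\psi\qquad\text{and}\qquad\psi=\xi+r\,\mathcal N(\psi) \tag{6}
$$

have the same probability distribution.

To prove this, note that

$$
\|\mathcal N(\psi)-\mathcal N(\psi')\|^2=\sum_x\big(|\psi|_x-|\psi'|_x\big)^2\le\|\psi-\psi'\|^2 .
$$

Hence $1-rU$ and $1-r\mathcal N$ are both bi-Lipschitz bijections, and their inverses have Lipschitz constant at most $1/(1-r)$. The map $\mathcal N$ is smooth outside the null set on which some $|\psi|_x$ vanishes. Its derivative $\mathcal N'(\psi)$ consists of the rank-one blocks $u^x(b_1^x)^T$, where $b_1^x$ is the unit vector along the components of $\psi$ entering $x$. Since $\|U\|\le1$ and $\|\mathcal N'\|\le1$, both Jacobians are positive.

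Let $\xi$ first be an independent random vector with a density $\varphi$. By a change of variables, the two solutions in (6) have the densities

$$
p_1(\psi)=\big\langle\varphi(\psi-rU\psi)\det(1-rU)\big\rangle,\qquad
p_2(\psi)=\big\langle\varphi(\psi-r\mathcal N(\psi))\det(1-r\mathcal N'(\psi))\big\rangle . \tag{7}
$$

Fix $\psi$ outside the null set, and complete each $b_1^x$ to an orthonormal basis $b_1^x,\dots,b^x_{N_x}$. Then

$$
S_x=u^x(b_1^x)^T+\sum_{k\ge2}v_k^x(b_k^x)^T,\qquad u^x=S_xb_1^x,\quad v_k^x=S_xb_k^x . \tag{8}
$$

The vectors $u^x$ defined in this way are independent and uniform, and with them $U\psi=\mathcal N(\psi)$.

Now multiply every $v_k^x$ by an independent random sign. This preserves the Haar measure and does not change $U\psi$. Each sign multiplies a matrix of rank one, so $\det(1-rU)$ is an affine function of each sign. Averaging over the signs therefore removes the sum over $k\ge2$ from the determinant and leaves $\det(1-r\mathcal N'(\psi))$. Thus $p_1=p_2$.

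Finally, let $\varphi$ be a Gaussian of vanishing width centered at a fixed source. Both solutions are Lipschitz continuous in $\xi$, so the statement follows for that source.

This comparison of Jacobians was suggested by Sabot's formula for the occupation measure of a Dirichlet Markov chain [13,14], in which a determinant of the type $\det(1-r\mathcal N')$ appears.

*The Green's function.* Let $a$ be an incoming external link and $\xi=\delta_a$. The first equation in (6) is solved by $\psi_e=G_{ea}(r)$. The second one becomes linear when it is squared: the vector $j_e=\psi_e^2$ satisfies $j=\delta_a+r^2Pj$. For a link with a tail, the sign of $\psi_e$ is that of $u_e$. These signs are independent, symmetric, and independent of $\omega$. Consequently, jointly for all $e\neq a$,

$$
G_{ea}(r)\overset{d}{=}s_e\sqrt{g_{ea}(r^2)} , \tag{9}
$$

with independent symmetric signs $s_e$. In particular, the transmission probabilities of an open network are distributed like classical exit probabilities.

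An internal link $a$ is treated by cutting it into an incoming link $a$ and an outgoing link $a'$. Denote the Green's functions of the cut network by a tilde, and put $f=\tilde G_{a'a}(r)$ and $F=\tilde g_{a'a}(r^2)$. Decomposing paths at their passages through $a$ gives

$$
G_{aa}=\frac1{1-f},\quad G_{ea}=\tilde G_{ea}G_{aa},\qquad g_{aa}=\frac1{1-F},\quad g_{ea}=\tilde g_{ea}\,g_{aa}.
$$

By (9), $f$ is distributed as $s\sqrt F$. With $G=G(r)$ and $g=g(r^2)$, this yields the joint identity in distribution

$$
\boxed{\;G_{aa}\overset{d}{=}g_{aa}+s\sqrt{g_{aa}(g_{aa}-1)},\qquad \Big(\frac{G_{ea}}{G_{aa}}\Big)^2\overset{d}{=}\frac{g_{ea}}{g_{aa}}\;} \tag{10}
$$

where $s=\pm1$ is symmetric and independent of $\omega$.

Equation (10) also holds on an infinite network. Removing the nodes at distance larger than $n$ from $a$ leaves the first $n$ terms of both power series unchanged. The remaining terms contribute at most $r^n/(1-r)$ to any matrix element.

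Averaging over $s$ gives the one- and two-particle Green's functions,

$$
\langle G_{aa}(r)\rangle=\langle g_{aa}(r^2)\rangle,\qquad \langle G_{ea}(r)^2\rangle=\langle g_{ea}(2g_{aa}-1)\rangle . \tag{11}
$$

The first relation is an identity between power series, so it holds for all complex $|z|<1$. Equivalently,

$$
\langle (U^{2n})_{aa}\rangle=\langle (P^n)_{aa}\rangle,\qquad \langle (U^{2n+1})_{aa}\rangle=0 . \tag{12}
$$

*The density of states.* On the lattice (1) the Dirichlet moments at a node are

$$
\langle\omega_e^k\,\omega_{e'}^l\rangle=\frac{(2k-1)!!\,(2l-1)!!}{2^{k+l}\,(k+l)!}.
$$

Consider a path of $n$ steps that uses each link $n_e$ times and leaves each node $n_x$ times. Its average weight is $2^{-n}\prod_e(2n_e-1)!!/\prod_xn_x!$. This is the product of the step probabilities of the reinforced walk of Sect. I.

A closed path returns through one of two links, and all links are equivalent under lattice symmetries. Hence $\langle(P^n)_{aa}\rangle=R_n/2$ for $n\ge1$. Inserting (12) into (3) proves (4), with the explicit coefficients

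$$
R_n=2^{-n}\sum_{\substack{\text{closed paths of }n\text{ steps}\\ \text{from the origin}}}\ \frac{\prod_e(2n_e-1)!!}{\prod_x n_x!}. \tag{13}
$$

Only multiples of four contribute. The four plaquettes at the origin give $R_4=1/4$. There are 36 closed paths of eight steps:

- 4 run twice around a plaquette, each contributing $81/16$ to the sum;
- 16 run around two plaquettes with a common link, each contributing $3/4$;
- 16 are figures of eight, each contributing $1/2$.

Therefore

$$
2\pi\rho_\eta(E)=1+\tfrac14e^{-8\eta}\cos8E+\tfrac{161}{1024}e^{-16\eta}\cos16E+\dots \tag{14}
$$

The Lloyd rule keeps only the first term. The class C formula of [9,10] has a similar structure, but there the loops enter with a negative sign and suppress the DOS at $E=0$. Here every loop enhances it.

## III. The Dirac Point

All $R_n$ are nonnegative, so the DOS is largest at the Dirac point:

$$
\rho_\eta(E)\le\rho_\eta(0),\qquad \lim_{\eta\to0}2\pi\rho_\eta(0)=\sum_{n\ge0}R_n>1.4 . \tag{15}
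$$

The sum is the mean number of visits of the reinforced walk to its starting node.

The maximum is singular. Keeping in (13) only the paths that run $k$ times around one plaquette gives

$$
R_{4k}\ge4\Big[4^{-k}\binom{2k}{k}\Big]^4\ge\frac1{4k^2}.
$$

For $|t|\le2\pi$ one has $\sum_{k\ge1}(1-\cos kt)/k^2=\pi|t|/2-t^2/4$. It follows that

$$
\liminf_{\eta\to0}\,[\rho_\eta(0)-\rho_\eta(E)]\ge\frac{|E|}2-\frac{2E^2}{\pi},\qquad |E|\le\frac\pi4 . \tag{16}
$$

If $\sum R_n$ diverges, the DOS is unbounded in every neighborhood of $E=0$. If the sum converges, the DOS is continuous and has a cusp at least as sharp as $-|E|/2$. In neither case is it differentiable at the Dirac point.

The distribution of the local DOS follows from (3) and (10). With $g=g_{aa}(e^{-2\eta})$,

$$
2\pi\nu_a(0,\eta)\overset{d}{=}\big(\sqrt g+\sqrt{g-1}\,\big)^{2s}. \tag{17}
$$

Thus $\log2\pi\nu_a$ is symmetrically distributed for every $\eta$. It will now be shown that, for $0<\eta\le1/2$ and $t>0$,

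$$
\mathrm{Prob}\big(|\log2\pi\nu_a(0,\eta)|>t\big)\le C\exp\Big(-\frac{c\,t^2}{\log(1/\eta)}\Big). \tag{18}
$$

Here and below, $c$ and $C$ are positive numerical constants that may change from line to line.

The estimate of the classical walk follows the method of Sabot [13,14]. It uses the following result (Sect. 3.1 of [14]). Consider a finite, strongly connected graph with independent Dirichlet transition probabilities of parameters $\beta_e$. Suppose that at every node $y$ the incoming and the outgoing parameters have the same sum $\beta_y$. Then the probability that the walk started at $y$ makes its first return through the link $e$ is a random variable with distribution $\mathrm{Beta}(\beta_e,\beta_y-\beta_e)$.

Let $y$ be the head of $a$, and let $\Lambda$ be the square of radius $L=\lceil\eta^{-2}\rceil$ around $y$. Let $q$ be the probability, for given $\omega$, that the walk from $y$ leaves $\Lambda$ before it returns to $y$. The mean number of visits to $y$ before leaving $\Lambda$ is $1/q$, and leaving takes more than $L$ steps. Hence

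$$
g\le\frac1q+\sum_{n>L}e^{-2n\eta}\le\frac2q .
$$

By (17), it suffices to bound the probability that $q<8e^{-t}$.

Merge all nodes outside $\Lambda$ into one node $\partial$, and add a link from $\partial$ to $y$. Let $I_e$ be the unit electrical current from $y$ to $\partial$ on the unoriented lattice, counted positive along the direction of $e$. It satisfies $|I_e|\le1$ and $\sum_eI_e^2\le C\log L$.

For $0<\gamma\le1/8$, give the lattice links the parameters $\beta_e=\frac12+\gamma I_e$, and give the new link the parameter $\gamma$. These parameters are balanced at every node. The graph is connected, and therefore strongly connected. A return through the new link requires a visit to $\partial$. So $q$ is at least a $\mathrm{Beta}(\gamma,b)$ variable with $3/4\le b\le5/4$, and

$$
\mathrm{Prob}_\beta(q<\epsilon)\le C\epsilon^\gamma\qquad(\epsilon>0). \tag{19}
$$

The variable $q$ depends only on the nodes in $\Lambda$. On these nodes, the density of the original distribution with respect to the new one has the second moment

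$$
\prod_{x\in\Lambda}\frac{B(\frac12+\gamma I_e,\frac12+\gamma I_{e'})\,B(\frac12-\gamma I_e,\frac12-\gamma I_{e'})}{B(\frac12,\frac12)^2}\le\exp\Big(C\gamma^2\sum_eI_e^2\Big). \tag{20}
$$

Here $e,e'$ are the links leaving $x$, and $B$ is Euler's beta function. The inequality holds because $\log B$ has bounded second derivatives on $[\frac38,\frac58]^2$.

The Cauchy–Schwarz inequality combines (19) and (20) into

$$
\mathrm{Prob}(q<8e^{-t})\le C\exp\big(-\gamma t/2+C\gamma^2\log(1/\eta)\big).
$$

Since $|\log2\pi\nu_a|\le\log\coth(\eta/2)$ always, only $t\le C\log(1/\eta)$ needs to be considered. The choice $\gamma=ct/\log(1/\eta)$, with $c$ small, is then admissible and proves (18).

Two consequences follow.

1. The typical local DOS varies more slowly than any power of $\eta$. The sum $\sum_eG_{ea}(e^{-\eta})^2=2\pi\nu_a/(1-e^{-2\eta})$, which stays bounded for localized states, therefore grows in probability as $\eta^{-1+o(1)}$.
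2. Taking $t=\frac12\log(1/\eta)$ in (18) and using (15) gives $\rho_\eta(E)\le C\eta^{c-1}$ for all $E$. The integrated DOS is thus Hölder continuous. This excludes a delta peak at $E=0$, and also a singularity of Dyson's type.

In higher dimensions more is known about the walk. Take $\mathbb Z^d$, $d\ge3$, with two opposite links on each bond. Sabot [13] proved that the classical Green's function at $w=1$ has a finite moment of order $p>0$ exactly when $p$ is smaller than the total Dirichlet parameter leaving a pair of neighboring nodes. Here that number is $2d-1$. The two links of one bond already make the moments of $g_{aa}$ of order $p\ge2d-1$ diverge. By (12) and (17), the average DOS is then continuous, and $\langle\nu_a(0,\eta)^p\rangle$ stays bounded as $\eta\to0$ if and only if $|p|<2d-1$.

## IV. Remark on Species Multiplication

The mechanism of [1] has a direct analogue on the network. Take two copies of the pure model, with Pauli matrices $\tau_\mu$ acting on the copy index, and let the disorder enter each node through the factor $\exp(2i\tau_2\arctan m_x)$. Then $\tau_2$ is conserved. In each of its eigenspaces $U$ is analytic and contractive on one half-plane of $m_x$. The Cauchy integration applies and gives the constant DOS $1/2\pi$. The smoothness of the Lloyd-type result is therefore due to the conservation law that the extra species make possible.

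Additional species without this conservation law do not remove the interference terms. Let each link carry $N$ channels, with Haar $O(2N)$ nodes. Equation (12) gives

$$
2\pi\rho_\eta(E)=1+\frac1N\sum_{n\ge1}R_n^{(N)}e^{-2n\eta}\cos2nE, \tag{21}
$$

where $R^{(N)}_n$ belongs to the walk with step probabilities proportional to $N/2+n_e$.

For $N\to\infty$ the reinforcement disappears, and $R_{4k}^{(N)}\to16^{-k}\binom{2k}{k}^2\sim1/\pi k$. Dominated convergence at fixed $\eta$ yields

$$
\lim_{N\to\infty}N\,[2\pi\rho_\eta(0)-1]=\frac2\pi K(e^{-4\eta})-1=\frac1\pi\log\frac1\eta+O(1), \tag{22}
$$

where $K$ is the complete elliptic integral as a function of the modulus. This is the logarithm of the sigma model [5,6]. Equation (21) is its exact form at finite $N$.

## V. Conclusion

The exact solution of lattice Dirac fermions with a Lorentzian mass has been extended to a single cone, where the Lloyd argument fails. For unit width, the average DOS at all energies is given by (4) and (13). At the Dirac point, the distribution of the local DOS and the average two-particle Green's function are given by (17) and (11). The DOS is neither constant nor smooth: it has a singular maximum at $E=0$. The identity (10) behind these results holds on any graph with Haar orthogonal nodes, and it provides a class D counterpart of the classical mapping known in class C.

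Two questions remain open. Lorentzians of other widths are not covered, since their nodes are not Haar distributed. Moreover, the divergence of the DOS in two dimensions at fixed $N$ has not been proved. By (15), it is equivalent to an infinite mean number of returns of the reinforced walk. The logarithmic law would follow from $R_{4k}\sim\mathrm{const}/k$.
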